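\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\os}{\textup{1-side}}
\newcommand{\ts}{\textup{2-side}}

\title{A short proof of the sharp phase transitions in\\
high-dimensional changepoint detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of testing whether a few rows of a $p\times n$ Gaussian
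matrix change their mean at a shared, unknown time. Xiang and Gao found the
detection boundary for this problem when $\log\log n$ grows like a power of
$p$. We give a short, self-contained proof of their theorem in which one number
$\lambda\in(0,1]$ accounts for all four pieces of the boundary. The lower bound
applies an elementary inequality for moments of order $1+\lambda$ twice, once
across rows and once across times, and needs no truncation. The upper bound
counts the contrasts that exceed roughly $1+\lambda$ times the signal strength.
The proof also shows that the minimax error tends to one in the undetectable
region, and a few more lines give the two-sided boundary.
\end{abstract}

\section{Introduction}

Testing one sequence for a shift in its mean is a classical problem
\citep{page}. In applications such as copy number analysis \citep{jeng}, many
sequences are recorded side by side, and a shift appears at the same position
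in only a few of them. The standard model for such data is a matrix
$X=\theta+E\in\R^{p\times n}$, where $E$ has independent $N(0,1)$ entries. One
wishes to decide between
\begin{align*}
&H_0:\ \text{no row of $\theta$ changes over time},\\
&H_1:\ \text{$s$ rows of $\theta$ jump at a common time $t^*$, each with
normalized size at least $\rho$}.
\end{align*}
\citet{xg} let $p\to\infty$ with
\begin{equation}\label{regime}
\log\log\log n\sim a\log p,\qquad s\sim p^{1-\beta},
\qquad a>0,\quad \beta\in(0,1).
\end{equation}
Their main theorem says that, for jumps of known sign, consistent testing
becomes possible at
\begin{equation}\label{boundary}
\rho^*_{\os}(a,\beta)^2\coloneqq
\begin{cases}
p^{a-(1-2\beta)} & a\le 1-2\beta\\
\bigl(a-(1-2\beta)\bigr)\log p & 1-2\beta<a\le 1-4\beta/3\\
2\bigl(\sqrt{1-a}-\sqrt{1-a-\beta}\bigr)^2\log p & 1-4\beta/3<a\le 1-\beta\\
p^{a-(1-\beta)} & a>1-\beta.
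\end{cases}
\end{equation}

The purpose of this paper is to prove that theorem with one argument for each
direction. The pieces of \eqref{boundary} enter only through the value of a
parameter $\lambda$ and a final comparison of exponents. Beyond elementary
facts about the normal distribution, we use only the inequalities of Markov,
Chebyshev, Jensen and Pinsker.

\subsection{Related literature in changepoint detection}

\citet{lgs} determined the minimax testing rate up to constants, using
geometric grids of candidate times. Formula \eqref{boundary} first appeared in
\citet{cw}, for a model with a known baseline and a signal on a short window,
and \citet{hu} obtained its two middle pieces for multiple changepoints.
Letting $a\searrow0$ gives the sparse mixture boundary of \citet{ingster} and
\citet{dj}. \citet{reale} recently found sharp transitions for the different
task of estimating $t^*$.

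\subsubsection{Organization of the paper}
Section~\ref{sec:main} states the theorems, and Section~\ref{sec:conn} compares
the proof with earlier ones and credits its ingredients.
Section~\ref{sec:over} defines $\lambda$, the test and the prior. The proofs are
in Appendix~\ref{sec:proofs}, and the two lemmas they use are in
Appendix~\ref{sec:lemmas}.

\subsubsection{Notation}
Let $[p]=\{1,\dots,p\}$ and $u\wedge w=\min(u,w)$. The vector $\one_A\in\R^n$
is the indicator of $A\subseteq[n]$, and $X_{j:}$ is row $j$ of $X$. Matrices
carry the entrywise inner product. The variable $Z$ is standard normal, with
density $\phi$ and upper tail $\bar\Phi$. Limits are taken as $p\to\infty$, and
inequalities are asserted for large $p$. The bounds implicit in $\lesssim$,
$O(\cdot)$ and $o(\cdot)$ never depend on $\theta$.

\section{Main results}\label{sec:main}

Let $\Theta_0$ be the set of $p\times n$ matrices with constant rows. Say that
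$\theta$ has a \emph{common changepoint} $t^*\in[n-1]$ if each row $j$ takes a
value $\mu_{j1}$ up to time $t^*$ and a value $\mu_{j2}$ afterwards. Its
normalized jumps are then
\[
\Delta_j\coloneqq\sqrt{t^*(n-t^*)/n}\;(\mu_{j1}-\mu_{j2}),\qquad j\in[p].
\]

\subsection{One-sided changepoint}

Let $\Theta_1^{\os}$ consist of the matrices with a common changepoint such
that $\Delta_j\ge0$ for all $j$ and $\Delta_j\ge\rho$ for at least $s$ values of
$j$. The minimax error over all tests $\psi:\R^{p\times n}\to\{0,1\}$ is
\[
\mathcal R_{\os}(p,n,\rho,s)\coloneqq\inf_\psi\Bigl[
\sup_{\theta\in\Theta_0}\P_\theta(\psi=1)
+\sup_{\theta\in\Theta_1^{\os}}\P_\theta(\psi=0)\Bigr].
\]

\begin{thm}\label{thm1}
Assume \eqref{regime}, fix $\beta_1\in(0,1)$, and put
$\rho=\rho^*_{\os}(a,\beta_1)$.
\begin{enumerate}
\item (Lower Bound) For $\beta>\beta_1$, we have
$\mathcal R_{\os}(p,n,\rho,s)\to1$.
\item (Upper Bound) For $\beta<\beta_1$, we have
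$\mathcal R_{\os}(p,n,\rho,s)\to0$, and this is achieved by a test that depends
only on $p$ and $n$.
\end{enumerate}
\end{thm}

This is Theorem 2.1 of \citet{xg}, with the conclusion
$\mathcal R_{\os}\not\to0$ of their first part strengthened to
$\mathcal R_{\os}\to1$.

\begin{remark}
The displayed definition of the alternative in \citet{xg} asks for at most $s$
non-null rows. This must be a misprint, since it would put the null inside the
alternative. Their introduction has exactly $s$ such rows and their proofs have
at least $s$. We cover both readings. The upper bound holds on all of
$\Theta_1^{\os}$, while the lower bound uses only matrices with exactly $s$
nonzero jumps, all equal to $\rho$.
\end{remark}

\subsection{Two-sided changepoint}

Define $\Theta_1^{\ts}$ and $\mathcal R_{\ts}$ in the same way, asking of the
jumps only that $|\Delta_j|\ge\rho$ for at least $s$ values of $j$. Let
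$\rho^*_{\ts}(a,\beta)^2\coloneqq p^{(a-(1-2\beta))/2}$ when $a\le1-2\beta$,
and $\rho^*_{\ts}\coloneqq\rho^*_{\os}$ otherwise. The next statement contains
Theorem 2.2 of \citet{xg}.

\begin{thm}\label{thm2}
Theorem~\ref{thm1} remains true with $\rho^*_{\ts}$ and $\mathcal R_{\ts}$ in
place of $\rho^*_{\os}$ and $\mathcal R_{\os}$.
\end{thm}

\section{Connections to related works}\label{sec:conn}

\subsection{Connection to the proof of Xiang and Gao}

The lower bound of \citet{xg} consists of three arguments. The first two pieces
of \eqref{boundary} use a second moment under a Bernoulli prior, with a
correction for the random number of non-null rows. The fourth uses another
prior. For the third, where the second moment fails, they adapt an argument of
\citet{hu} that splits the rows into four groups and bounds the contribution of
each group to the log-likelihood separately. The earlier lower bound of
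\citet{cw} relies on independence between disjoint windows, which is not
available here. We replace the three arguments by one prior and one moment
calculation.

Their upper bound analyzes a penalized Berk--Jones statistic. Its level is
controlled through Beta integrals and Stirling's formula. Its power is obtained
case by case, with subcases, from three lower bounds on the Bernoulli
Kullback--Leibler divergence. For the test used here, the level is a one-line
union bound, and the power follows from one binomial tail bound and one use of
Chebyshev's inequality. We keep their plan, which builds on \citet{lgs}, of a
fine grid of times for the test and a coarse grid for the prior.

\subsection{Connection to fractional moment bounds}

Lemma~\ref{lem:avg} and its use to bound a Kullback--Leibler divergence come
from information theory. The argument is that of \citet{hayashi} for privacy
amplification; see also Lemma 1 of \citet{yutan}. We state it for correlated
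summands. Fractional moments of likelihood ratios also appear in the testing
lower bounds of \citet{ds}. The prior with one signal in each block of rows is
standard. The closest use we know is Lemma 3.1 of \citet{reale}, which combines
this prior, the moment $m^{-\lambda}e^{\lambda(1+\lambda)\rho^2/2}$ seen in
\eqref{D} below, and a truncation to bound a posterior overlap. Our contribution
is to observe that two nested applications of Lemma~\ref{lem:avg}, with
$\lambda$ allowed to vanish, give all of \eqref{boundary}.

\subsection{Connection to exact Berk--Jones tests}

Testing every order statistic at the same level goes back to \citet{bj}.
\citet{mns} proved this test optimal for sparse mixtures, and \citet{pcv} used
binomial tail tests of the same kind for changepoints. Proving power by
examining one well-chosen threshold is the method of \citet{dj}. In the two
middle pieces of \eqref{boundary}, our threshold agrees to first order with
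that of \citet{xg}.

\section{Overview of calculations}\label{sec:over}

For $t\in[n-1]$, define
\[
v_t\coloneqq\sqrt{\frac{n}{t(n-t)}}\Bigl(\one_{[t]}-\frac tn\one_{[n]}\Bigr),
\qquad Y_{jt}\coloneqq\langle X_{j:},v_t\rangle,
\qquad z_t\coloneqq\frac12\log\frac{t}{n-t}.
\]
Each $v_t$ is orthogonal to the constants, and a row with jump $\Delta_j$ at
$t^*$ is a constant plus $\Delta_jv_{t^*}$. For $t\le t'$, the two vectors in
parentheses have inner product $t(n-t')/n$, so
\begin{equation}\label{corr}
\langle v_t,v_{t'}\rangle=\sqrt{\frac{t(n-t')}{t'(n-t)}}
=e^{-|z_t-z_{t'}|}\le\sqrt{t/t'} .
\end{equation}
In particular $\|v_t\|=1$. For fixed $t$, the contrasts $Y_{1t},\dots,Y_{pt}$
are therefore independent normal variables of unit variance. Their means are
$0$ under the null and $\Delta_j\langle v_t,v_{t^*}\rangle$ under the
alternative.

We next choose $\lambda$. Write $b=a-(1-2\beta_1)$, and in Case 3 write
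$x=\sqrt{1-a}$ and $y=\sqrt{1-a-\beta_1}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{Case}&\text{range of }a&\rho^2=\rho^*_{\os}(a,\beta_1)^2&\lambda\\\hline
1&a\le1-2\beta_1&p^{b}\le1&1\\
2&1-2\beta_1<a\le1-4\beta_1/3&b\log p&1\\
3&1-4\beta_1/3<a<1-\beta_1&2(x-y)^2\log p&y/(x-y)\\
4&a\ge1-\beta_1&p^{a-1+\beta_1+o(1)}&1/\rho^{2}
\end{array}
\]
The endpoint $a=1-\beta_1$, where $\rho^2=2\beta_1\log p$, has been moved to
Case 4. Thus $\rho^2\ge2\beta_1\log p$ throughout that case. In Case 3 we have
$\beta_1=x^2-y^2$ and $0<2y<x$, and
\begin{equation}\label{case3}
\lambda\rho=y\sqrt{2\log p},\qquad(1+\lambda)\rho=x\sqrt{2\log p},
\qquad(1+\lambda)\beta_1=1-a+xy .
\end{equation}
In every case $0<\lambda\le1$, $\lambda\rho=O(\sqrt{\log p})$, and $\rho$ and
$1/\lambda$ are at most a power of $p$. By contrast,
$\log n=\exp(p^{a+o(1)})$ outgrows every power of $p$.

\subsection{Upper bound}\label{sec:test}

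The points $z_t$ lie in an interval of length $\log n$. Cut it into
$\lceil\log^2n\rceil$ equal pieces, and form $\T$ by keeping one $t$ from each
piece that contains some $z_t$. By \eqref{corr},
\begin{equation}\label{cover}
\text{every $t^*\in[n-1]$ has a $t\in\T$ with }
\langle v_t,v_{t^*}\rangle\ge1-1/\log n .
\end{equation}
Put $\alpha=1/(p^2|\T|)$, so that $\log(1/\alpha)\le p^{a+o(1)}$. For $k\in[p]$,
let $c_k$ be the unique solution of
$\P\bigl(\Bin(p,\bar\Phi(c_k))\ge k\bigr)=\alpha$. With
$N_t(\tau)\coloneqq|\{j:Y_{jt}>\tau\}|$, the test is
\begin{equation}\label{test}
\psi=1\iff N_t(c_k)\ge k\ \text{ for some }t\in\T\text{ and }k\in[p].
\end{equation}
It involves only $p$ and $n$. We will establish its power by examining the
count at the single threshold $(1+\lambda)\rho+1$.

\subsection{Lower bound}\label{sec:prior}

Let $\T'$ be the set of powers $1,g,g^2,\dots$ of $g=\lceil\log n\rceil^2$ that
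are less than $n$. Its size is $M=\lceil\log n/\log g\rceil$. By \eqref{regime}
and \eqref{corr},
\begin{equation}\label{pack}
\log M=p^{a+o(1)},\qquad
0\le\langle v_t,v_{t'}\rangle\le1/\log n\quad\text{for distinct }t,t'\in\T'.
\end{equation}
Fix disjoint blocks $I_1,\dots,I_s\subseteq[p]$ of size
$m=\lfloor p/s\rfloor\sim p^\beta$. The prior $\pi_t$ picks one row uniformly
from each block, independently, sets those rows equal to $\rho v_t$, and sets
all other rows to zero. Every draw lies in $\Theta_1^{\os}$.

Let $\P_0$ be the law of $X$ when $\theta=0$, and let $\P_1$ be its law when $t$
is uniform on $\T'$ and $\theta$ is drawn from $\pi_t$. The likelihood ratio is
\begin{equation}\label{LR}
L=\frac{d\P_1}{d\P_0}=\frac1M\sum_{t\in\T'}L_t,\qquad
L_t=\prod_{i=1}^s\Bigl(\frac1m\sum_{j\in I_i}\ell(Y_{jt})\Bigr),\qquad
\ell(u)=e^{\rho u-\rho^2/2}.
\end{equation}
It contains two averages, and we apply Lemma~\ref{lem:avg} to each.

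\appendix

\section{Proofs}\label{sec:proofs}

Throughout, $\eta\coloneqq|\beta-\beta_1|>0$. The four cases and the value of
$\lambda$ are those of Section~\ref{sec:over}.

\subsection{Lower Bound for Theorem \ref{thm1}}\label{LB1}

Consider first the average over rows in \eqref{LR}. For fixed $t$, the variables
$\ell(Y_{jt})$ are independent under $\P_0$ with mean one, and
$\E\,\ell(Z)^{1+\lambda}=e^{\lambda(1+\lambda)\rho^2/2}$. Apply
Lemma~\ref{lem:avg} with $B=1$ in each block, and use
$(1-1/m)^\lambda\le1-\lambda/m$. Multiplying over the $s$ blocks and using
$1+u\le e^u$ gives
\begin{equation}\label{D}
\E_0L_t^{1+\lambda}\le e^{D},\qquad
D\coloneqq s\Bigl(m^{-\lambda}e^{\lambda(1+\lambda)\rho^2/2}-\frac\lambda m\Bigr).
\end{equation}

Next consider the average over times. For distinct $t,t'\in\T'$, let $\theta$
and $\theta'$ be independent draws from $\pi_t$ and $\pi_{t'}$. Since $L_t$ is
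the $\pi_t$-average of $e^{\langle X,\theta\rangle-\|\theta\|^2/2}$, the
Gaussian moment generating function and \eqref{pack} give
\[
\E_0L_tL_{t'}=\E\,e^{\langle\theta,\theta'\rangle}\le e^{\delta},\qquad
\delta\coloneqq s\rho^2/\log n\to0 .
\]
Lemma~\ref{lem:avg} now yields
$\E_1L^\lambda=\E_0L^{1+\lambda}\le e^DM^{-\lambda}+e^{\lambda\delta}$. By
Jensen's inequality,
\begin{equation}\label{KL}
\KL(\P_1\|\P_0)=\E_1\log L\le\frac1\lambda\log\E_1L^\lambda
\le\delta+\frac1\lambda\,e^{D-\lambda\log M}.
\end{equation}

It remains to compare $D$ with $\lambda\log M$. The latter is $p^{a+o(1)}$ in
Cases 1--3 and $p^{1-\beta_1+o(1)}$ in Case 4.
\begin{description}
\item[Cases 1 and 2.] Here $\lambda=1$ and $e^{\rho^2}-1\le2p^b$, so
$D=s(e^{\rho^2}-1)/m\lesssim p^{1-2\beta+b}=p^{a-2\eta}$.
\item[Case 3.] By \eqref{case3},
$D\lesssim p^{1-(1+\lambda)\beta+xy}=p^{a-(1+\lambda)\eta}$.
\item[Case 4.] Here $\lambda(1+\lambda)\rho^2/2\le1$, so
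$D\le es\lesssim p^{1-\beta_1-\eta}$.
\end{description}
In each case $D=o(\lambda\log M)$ and $\lambda\log M$ grows like a positive
power of $p$. As $1/\lambda$ is at most a power of $p$, the right side of
\eqref{KL} tends to zero. Worst-case errors dominate errors averaged over a
prior, so Pinsker's inequality gives
\[
1\ge\mathcal R_{\os}\ge1-\TV(\P_0,\P_1)\ge1-\sqrt{\KL(\P_1\|\P_0)/2}\to1 .
\]
This proves the first part of Theorem~\ref{thm1}. \qed

\subsection{Lower Bound for Theorem \ref{thm2}}

Since $\Theta_1^{\os}\subseteq\Theta_1^{\ts}$, only Case 1 needs proof. There
$\lambda=1$, and now $\rho^4=p^b\le1$. Give each row selected by $\pi_t$ an
independent uniform sign. Then \eqref{LR} holds with
$\ell(u)=e^{-\rho^2/2}\cosh(\rho u)$, for which
$\E\,\ell(Z)^2=\cosh(\rho^2)\le1+\rho^4$. Hence $\E_0L_t^2\le e^D$ with
$D=s\rho^4/m\lesssim p^{a-2\eta}$, and the rest of Appendix~\ref{LB1} applies
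unchanged. \qed

\subsection{Upper Bound for Theorem \ref{thm1}}\label{UB1}

\subsubsection*{Type I error}
For $\theta\in\Theta_0$, each of the $p|\T|$ events in \eqref{test} has
probability $\alpha$. Hence $\P_\theta(\psi=1)\le1/p$.

\subsubsection*{Type II error}
Fix $\theta\in\Theta_1^{\os}$, and take $t\in\T$ as in \eqref{cover}. All the
$Y_{jt}$ have nonnegative mean, and $s$ of them have mean at least
$\mu\coloneqq\rho(1-1/\log n)$. Note that $\mu\sim\rho$ and $\rho-\mu\to0$. Put
\[
\tau=(1+\lambda)\rho+1,\qquad N=N_t(\tau),\qquad\nu=p\bar\Phi(\tau),
\qquad d=\E_\theta N-\nu .
\]
Thus $\nu$ is the null mean of the count and $d$ is its excess under $\theta$.
They satisfy
\begin{equation}\label{nud}
\nu\le p\,e^{-(1+\lambda)^2\rho^2/2},\qquad
d\ge s\int_0^\mu\phi(\tau-u)\,du\ge s\,(\mu\wedge1)\,\phi(\lambda\rho+3).
\end{equation}
The first bound uses $2\bar\Phi(\tau)\le e^{-\tau^2/2}$, and the last keeps only
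the range $u\ge\mu-(\mu\wedge1)$. We claim that
\begin{equation}\label{J}
d\to\infty\qquad\text{and}\qquad
J\coloneqq d\log\Bigl(1+\frac d{2\nu}\Bigr)\ge p^{a+\eta-o(1)}.
\end{equation}

Granting this, let $k=\lceil\nu+d/2\rceil$, which lies in $[p]$ because
$\nu+d\le p$. Lemma~\ref{lem:bin} gives
$\P\bigl(\Bin(p,\bar\Phi(\tau))\ge k\bigr)\le e^{-J/4}\le\alpha$, so
$c_k\le\tau$. The test therefore rejects whenever $N\ge\nu+d/2$. As a sum of
independent indicators, $N$ has variance at most its mean $\nu+d$. Chebyshev's
inequality and $J\le d^2/(2\nu)$ then give
\[
\P_\theta(\psi=0)\le\frac{4(\nu+d)}{d^2}\le\frac2J+\frac4d\to0,
\]
uniformly in $\theta$. It remains to deduce \eqref{J} from \eqref{nud}.

\paragraph{Cases 1--3.}
Since $\lambda\rho=O(\sqrt{\log p})$, we have
$\phi(\lambda\rho+3)=e^{-\lambda^2\rho^2/2}p^{-o(1)}$. So \eqref{nud} gives
$\nu\le p^\kappa$ and $d\ge p^{\gamma+\eta-o(1)}$, with the following exponents.
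\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&\text{Case 1}&\text{Case 2}&\text{Case 3}\\\hline
\kappa&1&1-2b&1-x^2=a\\
\gamma&1-\beta_1+b/2&1-\beta_1-b/2&1-\beta_1-y^2=a
\end{array}
\]
Each column has $2\gamma-\kappa=a$ and $\kappa\ge a$, hence also $\gamma\ge a$.
(In Case 2, $\kappa\ge a$ is exactly the condition $a\le1-4\beta_1/3$.) Both $d$
and $d^2/\nu$ are therefore at least $p^{a+\eta-o(1)}$. Now \eqref{J} follows
from $\log(1+u)\ge(u\wedge1)/2$.

\paragraph{Case 4.}
Here $\lambda\rho\le1\le\mu$, so $d\ge\phi(4)s\to\infty$. Since
$\rho^2\ge2\beta_1\log p$,
\[
\log\frac d{2\nu}\ge\frac{\rho^2}2-\beta\log p-O(1)
\ge\frac{\eta}{2\beta_1}\rho^2-O(1).
\]
Thus $J\gtrsim s\rho^2=p^{a+\eta+o(1)}$. This proves \eqref{J} and completes the
proof of Theorem~\ref{thm1}. \qed

\subsection{Upper Bound for Theorem \ref{thm2}}

Replace $Y_{jt}$ by $|Y_{jt}|$ in the counts and $\bar\Phi$ by $2\bar\Phi$ in
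the null probabilities. The Type I bound and the bound on $\nu$ are unaffected,
so only $d$ needs attention. The function $G(u)=\P(|Z+u|>\tau)$ is even. Since
$\tau\ge1$, for $u\ge0$ it satisfies
\[
G'(u)=\phi(\tau-u)\bigl(1-e^{-2\tau u}\bigr)
\ge\tfrac12(u\wedge1)\,\phi(\tau-u).
\]
Integrating over the same range as in \eqref{nud} gives
\[
d\ge s\bigl(G(\mu)-G(0)\bigr)\ge\tfrac14\,s\,(\mu\wedge1)^2\,\phi(\lambda\rho+3).
\]
In Cases 2--4, $\mu\wedge1=1$ and only a constant has changed. In Case 1, we
still have $\lambda\rho\le1$, and $(\mu\wedge1)^2\sim p^{b/2}$, which was the
size of $\mu\wedge1$ in the one-sided problem. All exponents in
Appendix~\ref{UB1} are thus the same, and so is the conclusion. \qed

\section{Technical Lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:avg}
Let $0<\lambda\le1$. Let $W_1,\dots,W_K$ be nonnegative random variables with
$\E W_i=1$, $\E W_i^{1+\lambda}\le A$, and $\E W_iW_j\le B$ for $i\ne j$. Then
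their average $\bar W$ satisfies
\[
\E\bar W^{1+\lambda}\le AK^{-\lambda}+B^\lambda(1-1/K)^\lambda .
\]
\end{lemma}

\begin{proof}
Put $V_i=K^{-1}\sum_{j\ne i}W_j$. Subadditivity of $u\mapsto u^\lambda$ gives
$\bar W^\lambda\le(W_i/K)^\lambda+V_i^\lambda$. By Jensen's inequality for the
probability measure $W_i\,d\P$,
\[
\E\,W_i\bar W^\lambda\le K^{-\lambda}\,\E W_i^{1+\lambda}+(\E W_iV_i)^\lambda
\le AK^{-\lambda}+B^\lambda(1-1/K)^\lambda .
\]
Now average over $i$.
\end{proof}

\begin{lemma}[Chernoff bound]\label{lem:bin}
If $N$ is binomial with mean $\nu>0$, then for all $h>0$,
\[
\P(N\ge\nu+h)\le\exp\bigl\{-\tfrac h2\log(1+h/\nu)\bigr\}.
\]
\end{lemma}

\begin{proof}
For $N$ with $p$ trials, $\E(1+h/\nu)^N=(1+h/p)^p\le e^h$. Markov's inequality
bounds the probability by $\exp\{h-(\nu+h)\log(1+h/\nu)\}$. Finally,
$h\le(\nu+h/2)\log(1+h/\nu)$, because $\log(1+u)\ge2u/(2+u)$ for $u\ge0$.
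\end{proof}

\end{document}
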